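\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\Half{\mathbb H}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\Q{\mathbf Q}
\newcommand\F{\mathcal F}
\newcommand\K{\mathcal K}
\newcommand\eps{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator\Cont{Cont}

\title{A short proof that two-sided radial SLE\\ integrates to length-biased chordal SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Field proved that for $\kappa\le4$ the Riemann integral of the two-sided radial
SLE$_\kappa$ measures over their interior point is chordal SLE$_\kappa$ biased by its
natural length. We give a short proof, valid for all $\kappa<8$. The two sides of the
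identity are the limits of the left and right Riemann--Stieltjes sums of one continuous
martingale. The integrand is continuous because one can move the interior point by
erasing a short initial piece of the curve and applying a conformal map. No
reversibility, escape estimate or two-point estimate is needed.
\end{abstract}

\section{Introduction}

Fix $0<\kappa<8$ and put $d=1+\kappa/8$. Let $D$ be a bounded domain whose boundary is an
analytic Jordan curve, and let $z,w\in\partial D$ be distinct. Write $A$ for area,
$K^\eps$ for the $\eps$-neighborhood of a set $K$, and
$\Cont K=\lim_{\eps\to0}\eps^{d-2}A(K^\eps)$ for its Minkowski content. Let $\K$ be the
space of continuous curves $\beta:[0,t_\beta]\to\C$ with the metric
\[
|t_\beta-t_{\beta'}|+\sup_{0\le s\le1}|\beta(st_\beta)-\beta'(st_{\beta'})|.
\]
A curve is \emph{naturally parametrized} if $\Cont\beta[0,t]=t$ for $t<t_\beta$, and its
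duration $t_\beta$ is then its \emph{natural length}. We give the finite measures on the
separable space $\K$ the Prokhorov metric, which metrizes weak convergence.

Let $\mu$ be the law of chordal SLE$_\kappa$ in $D$ from $z$ to $w$. For $\zeta\in D$ let
$\mu_\zeta$ be two-sided radial SLE$_\kappa$ from $z$ to $w$ through $\zeta$, with total
mass equal to the Green's function $G_D(\zeta)$. Both are measures on naturally
parametrized curves.

The integral $\int_D\mu_\zeta\,dA(\zeta)$ is understood as in \cite{F}. Let $D'$ be $D$
with closed disks about $z$ and $w$ removed. The Riemann integral over $D'$ is the
Prokhorov limit of the sums $\sum_I 1_{D'}(\zeta_I)A(I)\,\mu_{\zeta_I}$, over arbitrary
tagged partitions of a rectangle containing $D$, as the mesh tends to $0$. The improper
integral over $D$ is the limit of these integrals as both radii tend to $0$.

\begin{thm}\label{main}
The map $\zeta\mapsto\mu_\zeta$ is continuous on $D$. The improper Riemann integral
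$\nu=\int_D\mu_\zeta\,dA(\zeta)$ exists, and
\[
\frac{d\nu}{d\mu}(\beta)=t_\beta .
\]
\end{thm}

\paragraph{Earlier proofs.}
For $\kappa\le4$ this is the theorem of Field \cite{F}. He compares $\mu_\zeta$ with
chordal SLE biased by the time it spends in a small square around $\zeta$. The comparison
uses reversibility of chordal and two-sided radial SLE, the escape estimates of Field and
Lawler \cite{FL}, an extension of these to length-biased SLE, and bounds on the
two-point Green's function.

The simplest earlier proof of the identity that we know is Zhan's \cite{Z1}. It covers
all $\kappa<8$ and general domains, and it keeps track of the marked point. Zhan saw that
the identity comes from the martingale property \eqref{LR} of natural length. He develops
a theory of processes with random lifetime, with killing and continuation operations and
local Radon--Nikodym derivatives. With it he identifies the law of SLE killed at a time
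sampled from natural length, and he restores the rest of the curve by an extension of the
strong Markov property \cite[Propositions 2.1--2.4]{Z1}. His integral is that of a
measurable kernel. Such an integral does not change when $\mu_\zeta$ is altered on a null
set of points $\zeta$, so it does not by itself give the convergence of Field's Riemann
sums.

\paragraph{What is new.}
We prove the whole of Theorem~\ref{main} in two steps.
\begin{enumerate}
\item Section~\ref{sec:id} proves Zhan's form of the identity by a single computation.
We start from \eqref{LR}, as he does, but treat both arms at once and use the Markov
property of chordal SLE only at deterministic times. Killed processes and the extended
strong Markov property are not needed.
\item Section~\ref{sec:cont} proves the continuity of $\zeta\mapsto\mu_\zeta$ by a
coupling. Away from their starting point, the two coupled curves are exact conformal
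images of each other. So nothing has to be estimated near $\zeta$, which is where the
work of \cite{F} lies.
\end{enumerate}
To our knowledge the continuity and the Riemann integrability are new for $4<\kappa<8$.
Field's estimates also give a H\"older modulus of continuity when $\kappa\le 4$. That is
not part of his theorem, and we do not recover it.

Two further ideas are borrowed. Comparing left and right sums against an increasing
process is a classical device of Doob--Meyer theory \cite[\S1.4]{KS}; time is also
discretized in \cite[Proposition 2.4]{Z1}. Using the identity and the Markov property to
show that two-sided radial SLE has a natural parametrization, as in Step~3 of
Section~\ref{sec:cont}, is an idea from \cite[\S2]{Z2}.

\section{Definitions and standard facts}\label{sec:def}

This section lists everything we use about SLE: basic Loewner theory, and the
constructions of the two objects in the statement. Both earlier proofs rest on these too.

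\paragraph{Chordal SLE.}
Let $\Omega$ be the space of continuous $U:[0,\infty)\to\R$ with $U_0=0$, with the locally
uniform topology and the canonical filtration $(\F_t)$. Let $\Prob$ be the law of
$\sqrt\kappa$ times a Brownian motion, with expectation $\E$. For $\xi$ in the upper
half-plane $\Half$, solve
\[
\partial_tg_t(\xi)=2/Z_t(\xi),\qquad Z_t(\xi)=g_t(\xi)-U_t,\qquad g_0(\xi)=\xi,
\]
up to the swallowing time $T_\xi>0$. By \cite{RS}, $\Prob$-a.s.\ this Loewner chain is
generated by a curve $\gamma$ from $0$ tending to $\infty$. If $\kappa\le4$ then
$\gamma(0,\infty)\subset\Half$. If $\kappa>4$, the hull at any positive time contains a
neighborhood of $0$ in $\Half$.

Put $\rho_t=\max_{s\le t}|\gamma(s)|$. By reflection, $g_t$ is conformal on
$\{|x|>\rho_t\}\cup\{\infty\}$, and \cite[\S3.4]{L1}
\begin{equation}\label{small}
|g_t(x)-x|\le3\rho_t\qquad(|x|>\rho_t).
\end{equation}
The Green's function and its local martingale are
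\[
G(\xi)=c_\kappa|\xi|^{d-2}(\sin\arg\xi)^{\frac\kappa8+\frac8\kappa-2}\le c_\kappa|\xi|^{d-2},
\qquad
M_t(\xi)=1_{\{t<T_\xi\}}\,|g_t'(\xi)|^{2-d}\,G(Z_t(\xi)).
\]

\paragraph{Natural length.}
A \emph{clock} for a curve $\beta$ is a continuous, strictly increasing function $\theta$,
starting from $0$, such that $\Cont\beta[s,t]=\theta_t-\theta_s$ for all finite $s<t$ in
its time interval. Lawler and Rezaei \cite[Theorem 1.1]{LR} proved that $\Prob$-a.s.\
$\gamma$ has a clock $\Theta$, and that for every $t\ge0$ and Borel $h\ge0$ on
$\overline\Half$,
\begin{equation}\label{LR}
\E\Bigl[\int_t^\infty h(\gamma(s))\,d\Theta_s\Bigm|\F_t\Bigr]
=\int_\Half h(\xi)M_t(\xi)\,dA(\xi).
\end{equation}
This is the property by which natural length was first defined \cite{LS,LZ}. It is
usually stated for indicators of bounded domains, and extends because both sides are
measures. For the occupation-time form see also \cite[(4.3)]{Z1} or \cite[\S2]{Z3}; the
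time spent on $\R$ is zero \cite[Lemma 2.5]{Z2}.

Clocks obey the usual change of variables (cf.\ \cite[\S1]{LR}, \cite[Lemma 2.6]{Z2}).
The appendix recalls the elementary proof.

\begin{lem}\label{cov}
If $\beta$ has clock $\theta$ and $\varphi$ is conformal on a neighborhood of $\beta$, then
$\varphi\circ\beta$ has clock $\int|\varphi'(\beta)|^d\,d\theta$.
\end{lem}

\paragraph{Two-sided radial SLE.}
The first arm is defined by weighting $\Prob$ by $M(\xi)$, stopped when $\gamma$ enters a
neighborhood of $\xi$, and shrinking the neighborhood. Its lifetime is $T_\xi<\infty$. As
$t\uparrow T_\xi$, the curve tends to $\xi$ and $U_t$ converges (\cite{L2},
\cite[Proposition 3.1]{Z1}). The second arm is chordal SLE in the remaining domain. This
defines a measure $\Q_\xi$ on $\Omega$ of mass $G(\xi)$, and we put
$\Prob_\xi=\Q_\xi/G(\xi)$. In formulas, the definition reads:
\begin{gather}
\Q_\xi[Y;\,T_\xi>t]=\E[YM_t(\xi)]\quad\text{for bounded $\F_t$-measurable $Y$;}\label{arm1}\\
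\text{under $\Prob_\xi$, given $\F_{T_\xi}$, the path $U_{T_\xi+\cdot}-U_{T_\xi}$ has law $\Prob$.}\label{arm2}
\end{gather}
Here \eqref{arm1} is the monotone limit of the same identity restricted to the event that
the neighborhood has not been entered by time $t$.

Under $\Prob_\xi$ the chain is again generated by a curve $\gamma$ tending to $\infty$.
\emph{This curve never returns to $0$.} Indeed, by \eqref{arm1}, almost sure properties of
$\gamma[0,t]$ pass from $\Prob$ to $\Prob_\xi$ on $\{T_\xi>t\}$. So for $\kappa>4$ a
neighborhood of $0$ is swallowed at once. For $\kappa\le4$ the first arm stays in $\Half$
at positive times, and so does the second.

We also use the conformal Markov property (see, e.g., \cite[\S2.2]{Z2}). Let $\sigma$ be
a stopping time and let $r>0$ be $\F_\sigma$-measurable. Under $\Prob_\xi$, given
$\F_\sigma$ and on $\{\sigma<T_\xi\}$,
\begin{equation}\label{CMP}
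t\mapsto r\,(U_{\sigma+t/r^2}-U_\sigma)\quad\text{has law }\Prob_{rZ_\sigma(\xi)}.
\end{equation}
This holds because, by Girsanov's theorem, $U$ has drift $(8-\kappa)\Re(1/Z_t)$ until
$T_\xi$, so $Z$ is a time-homogeneous diffusion with Brownian scaling.

\paragraph{Passing to $D$.}
Fix a conformal map $f:\Half\to D$ with $f(0)=z$ and $f(\infty)=w$. As $\partial D$ is
analytic, $f$ extends conformally to a neighborhood of $\overline\Half\cup\{\infty\}$ in
the sphere, and $|f'(\xi)|\asymp(1+|\xi|)^{-2}$. The Green's function of $D$ is
$G_D(f(\xi))=|f'(\xi)|^{d-2}G(\xi)$. It is therefore continuous, and bounded outside
neighborhoods of $z$ and $w$. Also
\begin{equation}\label{finite}
\int_DG_D\,dA=\int_\Half|f'|^dG\,dA
\le C\int_\Half|\xi|^{d-2}(1+|\xi|)^{-2d}\,dA(\xi)<\infty .
\end{equation}

Call $U$ \emph{good} if it generates a curve $\gamma$ tending to $\infty$ and
$\eta=f\circ\gamma$ has a bounded clock $L$. (This is a Borel condition, as clocks need
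only be checked at rational times.) For good $U$ the pair $X=(\eta,L)$ is continuous on
the compact interval $[0,\infty]$, and the naturally parametrized curve is
$N=\eta\circ L^{-1}\in\K$, with $t_N=L_\infty$.

The map $X\mapsto N$ is continuous for the supremum norm $\|\cdot\|$. Indeed,
$N(st_N)=\eta\bigl((L/L_\infty)^{-1}(s)\bigr)$, and inversion is continuous on
homeomorphisms between compact intervals.

By Lemma~\ref{cov}, \eqref{LR} and \eqref{finite}, $\Prob$-almost every $U$ is good, with
\begin{equation}\label{L}
L_t=\int_0^t|f'(\gamma(s))|^d\,d\Theta_s .
\end{equation}
Proposition~\ref{cont} will confirm that $\Q_\xi$-almost every $U$ is good as well. The
measures in Theorem~\ref{main} are the push-forwards
\begin{equation}\label{defmu}
\mu=N_*\Prob,\qquad \mu_{f(\xi)}=|f'(\xi)|^{d-2}\,N_*\Q_\xi .
\end{equation}

\section{The identity}\label{sec:id}

\begin{prop}\label{id}
Let $h\ge0$ be Borel with $\int_\Half hG\,dA<\infty$, and put
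$V_t=\int_0^th(\gamma(s))\,d\Theta_s$. For every bounded Borel $F$ on $\Omega$,
\[
\E[F\,V_\infty]=\int_\Half h(\xi)\,\Q_\xi[F]\,dA(\xi).
\]
\end{prop}

\begin{proof}
By the monotone class theorem we may take $F$ continuous. Let $\Phi_t(U)$ be the mean of
$F$ when $U$ is continued after time $t$ by a fresh Brownian path:
\[
\Phi_t(U)=\int_\Omega F\bigl(U_{\cdot\wedge t}+W_{(\cdot-t)^+}\bigr)\,\Prob(dW).
\]
This is bounded and adapted, and for every $U$ it is continuous in $t$. The Markov
property gives $\Phi_t=\E[F\mid\F_t]$, and \eqref{arm2} gives
$\Q_\xi[\Phi_{T_\xi}]=\Q_\xi[F]$.

For $s<t$ we have
\begin{align*}
\E[\Phi_t\,(V_t-V_s)]&=\E[F\,(V_t-V_s)],\\
\E[\Phi_s\,(V_t-V_s)]&=\int_\Half h\;\E[\Phi_s(M_s-M_t)]\,dA
=\int_\Half h(\xi)\,\Q_\xi[\Phi_s;\,s<T_\xi\le t]\,dA(\xi).
\end{align*}
The first line holds because $V$ is adapted. The second uses \eqref{LR} and then
\eqref{arm1}, each at the times $s$ and $t$.

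For $u>0$ let $\underline u<u\le\overline u$ be the consecutive multiples of $1/n$ around
$u$. Summing over the intervals of this grid gives
\[
\E\int_0^\infty\Phi_{\overline u}\,dV_u=\E[F\,V_\infty],
\qquad
\E\int_0^\infty\Phi_{\underline u}\,dV_u
=\int_\Half h(\xi)\,\Q_\xi\bigl[\Phi_{\underline{T_\xi}}\bigr]\,dA(\xi).
\]
Let $n\to\infty$. Since $\E V_\infty=\int hG\,dA<\infty$, dominated convergence applies
throughout. Both left sides tend to $\E\int_0^\infty\Phi_u\,dV_u$. On the right,
$\Q_\xi[\Phi_{\underline{T_\xi}}]\to\Q_\xi[\Phi_{T_\xi}]=\Q_\xi[F]$. This proves the
identity, and also the measurability of $\xi\mapsto\Q_\xi[F]$.
\end{proof}

Since $h$ is arbitrary, this identifies the joint measure of the curve and a point sampled
from its natural length. That is the decomposition theorem of \cite{Z1}.

\section{Continuity in the marked point}\label{sec:cont}

Up to scaling, $\Prob_\xi$ depends only on $\arg\xi$. To change the argument slightly, we
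wait until $Z_t(\xi)$ has the argument we want and restart the curve there.

\begin{prop}\label{cont}
For every $\xi\in\Half$, $\Prob_\xi$-almost every $U$ is good. The law of $X$ under
$\Prob_\xi$ is weakly continuous in $\xi$, for the supremum norm.
\end{prop}

\begin{proof}
Let $\xi_n\to\xi$ in $\Half$.

\smallskip\noindent\emph{Step 1: short times.}
The Loewner equation gives $\partial_t(\Im Z_t)^2\ge-4$ and
$\partial_t\log g_t'=-2/Z_t^2$. So there are constants $t_0,C>0$ such that
$T_{\xi'}>t_0$ and $M_{t_0}(\xi')\le CG(\xi')$ for all $U$ and all
$\xi'\in\{\xi,\xi_1,\xi_2,\dots\}$. For these $\xi'$, \eqref{arm1} gives
\begin{equation}\label{dom}
\Prob_{\xi'}\le C\,\Prob\quad\text{on }\F_{t_0}.
\end{equation}

\smallskip\noindent\emph{Step 2: the coupling.}
Sample $U$ from $\Prob_\xi$ and write $Z_t=Z_t(\xi)$. By \eqref{dom}, $U_t/t$ is a.s.\
unbounded above and below as $t\downarrow0$, as it is for Brownian motion. Since
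$Z_t=\xi-U_t+O(t)$, the continuous function $\arg Z_t$ takes values on both sides of
$\arg\xi$ at arbitrarily small times. Hence
\[
\sigma_n:=\inf\{t<T_\xi:\arg Z_t=\arg\xi_n\}\longrightarrow0\quad\text{a.s.}
\]
If $\sigma_n<\infty$, put
\[
r_n=|\xi_n|/|Z_{\sigma_n}|,\qquad \lambda_n(t)=\sigma_n+t/r_n^2,\qquad
U^n_t=r_n\,(U_{\lambda_n(t)}-U_{\sigma_n}).
\]
Otherwise, which a.s.\ happens for only finitely many $n$, sample $U^n$ independently from
$\Prob_{\xi_n}$. By \eqref{CMP}, $U^n$ has law $\Prob_{\xi_n}$. We mark the objects built
from $U^n$ with a superscript $n$.

Almost surely $r_n\to1$, so $\lambda_n$ tends to the identity uniformly on the compact
interval $[0,\infty]$. Put $\varphi_n=r_n(g_{\sigma_n}-U_{\sigma_n})$. By the restart and
scaling rules for the Loewner equation, $\gamma^n(t)=\varphi_n(\gamma(\lambda_n(t)))$
whenever $|\gamma(\lambda_n(t))|>\rho_{\sigma_n}$. By \eqref{small}, outside any disk about
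$0$ the maps $\varphi_n$ are eventually conformal and tend to the identity uniformly in the
spherical metric.

Let $\Psi_n=f\circ\varphi_n\circ f^{-1}$ and fix $\delta>0$. The compact set
$\gamma[\delta/2,\infty]$ avoids $0$. So on a neighborhood of $\eta[\delta/2,\infty]$ that
does not depend on $n$, the maps $\Psi_n$ are eventually conformal and tend uniformly to the
identity. Using Cauchy's estimate, we conclude that almost surely
\begin{equation}\label{couple}
\begin{gathered}
\eta^n=\Psi_n\circ\eta\circ\lambda_n\ \text{ on $[\delta,\infty]$ for large $n$},\\
\Psi_n\to\mathrm{id}\ \text{ and }\ \Psi_n'\to1\ \text{ uniformly on }\eta[\delta/2,\infty].
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: $U$ is good.}
Apply Proposition~\ref{id} with $h=|f'|^d$ and $F$ the indicator of not being good. It
shows that $\Prob_{\xi'}(\text{good})=1$ for almost every $\xi'$. For this step only,
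choose the $\xi_n$ among these points. Then \eqref{couple} and Lemma~\ref{cov}, applied to
$\Psi_n^{-1}$ for one large $n$, show that $\eta|_{[2\delta,\infty)}$ has a bounded clock.
This holds for every $\delta>0$.

By \eqref{dom}, $\eta|_{[0,t_0]}$ has a clock too, so $\Cont\eta[0,\delta]\to0$ as
$\delta\to0$. The upper and lower contents of $\eta[0,t]$ lie between $\Cont\eta[\delta,t]$
and $\Cont\eta[\delta,t]+\Cont\eta[0,\delta]$. Hence
$L_t=\lim_{\delta\to0}\Cont\eta[\delta,t]$ is a bounded clock for $\eta$. This proves the
first assertion, for every $\xi$.

\smallskip\noindent\emph{Step 4: convergence.}
Now let $\xi_n\to\xi$ be arbitrary, and fix $\delta\in(0,t_0]$. By \eqref{couple} and
Lemma~\ref{cov}, for large $n$ and all $t\ge\delta$,
\[
L^n_t-L^n_\delta=\int_{\lambda_n(\delta)}^{\lambda_n(t)}|\Psi_n'(\eta(s))|^d\,dL_s .
\]
Since $X$ is uniformly continuous on $[0,\infty]$, this and \eqref{couple} show that a.s.\
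$X^n(t)-X^n(\delta)\to X(t)-X(\delta)$ uniformly in $t\ge\delta$. Put
$\omega_\delta(X)=\sup_{t\le\delta}|X(t)-X(0)|$. As $X^n(0)=X(0)=(z,0)$, we get
\[
\|X^n-X\|\le\omega_\delta(X^n)+\omega_\delta(X)+o(1)\quad\text{a.s.}
\]
The quantity $\omega_\delta$ depends only on the driving function up to time $\delta$. So
\eqref{dom} gives, for every $\eps>0$,
\[
\limsup_{n\to\infty}\ \Pr\{\|X^n-X\|>3\eps\}\le2C\,\Prob\{\omega_\delta(X)>\eps\}.
\]
The right side tends to $0$ with $\delta$, because $X$ is $\Prob$-a.s.\ continuous. Thus
$X^n\to X$ in probability, and hence in law.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Since $N$ is a continuous function of $X$, Proposition~\ref{cont} and \eqref{defmu} show
that $\zeta\mapsto\mu_\zeta$ is continuous.

For Borel $S\subset D$ define a finite measure on $\K$ by the Lebesgue integrals
$\nu_S(B)=\int_S\mu_\zeta(B)\,dA(\zeta)$. Let $F$ be bounded and continuous on $\K$.
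Substitute $\zeta=f(\xi)$, and use \eqref{defmu}, Proposition~\ref{id} with $h=|f'|^d$, and
\eqref{L}:
\[
\nu_D[F]=\int_\Half|f'(\xi)|^d\,\Q_\xi[F(N)]\,dA(\xi)=\E[F(N)\,L_\infty]
=\int_\K F(\beta)\,t_\beta\,\mu(d\beta).
\]
So $d\nu_D/d\mu=t_\beta$. It remains to see that $\nu_D$ is the improper Riemann integral.

Let $D'$ be $D$ with closed disks about $z$ and $w$ removed. The real function
$\zeta\mapsto1_{D'}(\zeta)\,\mu_\zeta[F]$ is bounded, because $G_D$ is bounded on $D'$. It
is continuous off the null set $\partial D'$. It is therefore Riemann integrable, so along
any sequence of tagged partitions with mesh tending to $0$,
\[
\sum_I1_{D'}(\zeta_I)A(I)\,\mu_{\zeta_I}[F]\longrightarrow\nu_{D'}[F].
\]
As $F$ is arbitrary, the Riemann sums converge to $\nu_{D'}$ weakly, that is, in the
Prokhorov metric. Finally, $\nu_D-\nu_{D'}$ is a positive measure of mass
$\int_{D\setminus D'}G_D\,dA$. By \eqref{finite} this tends to $0$ as the disks shrink.
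Hence $\nu$ exists and equals $\nu_D$. \qed

\appendix
\section{Proof of Lemma~\ref{cov}}

Fix $s<t$ and $\alpha>0$, and let $K=\beta[s,t]$. Cut $[s,t]$ into finitely many intervals,
with images $K_i$ and $\theta$-increments $\Delta_i$, and let $c_i$ be the value of
$|\varphi'|$ at a point of $K_i$. If the intervals are short enough, then near $K_i$ the
map $\varphi$ multiplies all distances by factors in $[c_ie^{-\alpha},c_ie^{\alpha}]$. So
the upper and lower contents of $\varphi(K_i)$ are within a factor $e^{3\alpha}$ of
$c_i^d\Delta_i$. Also $\sum_ic_i^d\Delta_i$ is within a factor $e^{2\alpha}$ of
$\int_s^t|\varphi'(\beta)|^d\,d\theta$.

Since $\sum_i\Cont K_i=\Cont K$, the overlaps are negligible: for $i\ne j$,
\[
A(K_i^\eps\cap K_j^\eps)\le\sum_lA(K_l^\eps)-A(K^\eps)=o(\eps^{2-d}).
\]
As $\varphi$ is bi-Lipschitz near $K$, the overlaps of the sets $\varphi(K_i)^\eps$ also
have area $o(\eps^{2-d})$. Therefore
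$A(\varphi(K)^\eps)=\sum_iA(\varphi(K_i)^\eps)+o(\eps^{2-d})$, and the upper and lower
contents of $\varphi(K)$ are within a factor $e^{5\alpha}$ of the integral. Let
$\alpha\to0$. \qed

\begin{thebibliography}{99}

\bibitem{F} L.~S. Field, \emph{Two-sided radial SLE and length-biased chordal SLE},
arXiv:1601.03374 (2016).

\bibitem{FL} L.~S. Field and G.~F. Lawler, \emph{Escape probability and transience for
SLE}, Electron. J. Probab. \textbf{20} (2015).

\bibitem{KS} I. Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus},
2nd ed., Springer, 1991.

\bibitem{L1} G.~F. Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math.
Soc., 2005.

\bibitem{L2} G.~F. Lawler, \emph{Continuity of radial and two-sided radial SLE$_\kappa$ at
the terminal point}, Contemp. Math. \textbf{590} (2013); arXiv:1104.1620.

\bibitem{LR} G.~F. Lawler and M.~A. Rezaei, \emph{Minkowski content and natural
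parameterization for the Schramm--Loewner evolution}, Ann. Probab. \textbf{43} (2015),
1082--1120.

\bibitem{LS} G.~F. Lawler and S. Sheffield, \emph{A natural parametrization for the
Schramm--Loewner evolution}, Ann. Probab. \textbf{39} (2011), 1896--1937.

\bibitem{LZ} G.~F. Lawler and W. Zhou, \emph{SLE curves and natural parametrization}, Ann.
Probab. \textbf{41} (2013), 1556--1584.

\bibitem{RS} S. Rohde and O. Schramm, \emph{Basic properties of SLE}, Ann. of Math.
\textbf{161} (2005), 883--924.

\bibitem{Z1} D. Zhan, \emph{Decomposition of Schramm--Loewner evolution along its curve},
Stochastic Process. Appl. \textbf{129} (2019); arXiv:1509.05015.

\bibitem{Z2} D. Zhan, \emph{SLE loop measures}, Probab. Theory Related Fields \textbf{179}
(2021); arXiv:1702.08026.

\bibitem{Z3} D. Zhan, \emph{An exact Hausdorff measure as natural length for SLE},
arXiv:2610.15066 (2026).

\end{thebibliography}
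\end{document}
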